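\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Regularization and the sparsity equation: a one-point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lecu\'e and Mendelson on the estimation error of
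\begin{equation*}
\hat f \in\argmin_{f\in F}\left(\frac{1}{N}\sum_{i=1}^N\left(Y_i-f(X_i)\right)^2+\lambda \Psi(f)\right),
\end{equation*}
for a convex class $F$ and a norm $\Psi$. The hypotheses and the constants are unchanged.

The proof examines one point on the segment joining $\hat f$ to the true minimizer. It consists of three estimates, and needs neither a partition of the class nor a homogeneity lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}
This note concerns least squares regression with a norm penalty. Let $X$ have law $\mu$, let $Y$ be a square integrable target, and let $F\subset L_2(\mu)$ be a closed, convex class. The object to be estimated is
$$
f^*=\argmin_{f\in F}\E(f(X)-Y)^2,
$$
and the data are $N$ independent copies $(X_i,Y_i)$ of $(X,Y)$. Given a norm $\Psi$ on a vector space $E$ with $F\subset E\subset L_2(\mu)$, and given $\lambda>0$, consider any
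\begin{equation}\label{eq:estimator}
\hat f \in\argmin_{f\in F}\left(\frac{1}{N}\sum_{i=1}^N\left(Y_i-f(X_i)\right)^2+\lambda \Psi(f)\right).
\end{equation}
The LASSO, SLOPE and trace norm regularization are all of this form.

Lecu\'e and Mendelson \cite{LM1} showed that the error of $\hat f$ is governed by two quantities attached to the $\Psi$-ball of radius $\rho$ around $f^*$. One is the $L_2(\mu)$ scale $r(\rho)$ above which the empirical excess loss grows quadratically in that ball. The other, $\Delta(\rho)$, measures how rich the subgradients of $\Psi$ are near $f^*$. Their main result is Theorem~3.2 in \cite{LM1}, and it is Theorem~\ref{thm:main} below.

\vskip0.3cm

{\bf If $\rho$ solves the sparsity equation $\Delta(\rho)\geq 4\rho/5$ and $\lambda$ is a suitable multiple of $r^2(\rho)/\rho$, then $\Psi(\hat f-f^*)\leq\rho$ and $\|\hat f-f^*\|_{L_2(\mu)}\leq r(\rho)$ for every sample on which the empirical excess loss is well behaved in the ball.}

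\vskip0.3cm

\noindent{\bf Earlier proofs.}

The argument in \cite{LM1} excludes potential minimizers region by region. It treats the $\Psi$-sphere, its exterior and its interior in turn, and divides the first two according to an $L_2(\mu)$ distance, which makes five regions. To reach the exterior, it rescales the quadratic, multiplier and subgradient terms separately. The same scheme appears in \cite{LM2} and in \cite[Lemma~2.4]{LuM}.

The shortest earlier route we know is the one taken by Chinot, Lecu\'e and Lerasle \cite{CLL} for Lipschitz losses, and by Lecu\'e and Neirac \cite{LN} for linear ones. A homogeneity argument reduces the problem to the boundary of the intersection of two balls, one for each error. The two pieces of that boundary are then excluded separately.

\vskip0.3cm

\noindent{\bf The present proof.}

The two errors need not be handled side by side, because the bound on one leads to the bound on the other. We follow the segment from $f^*$ towards $\hat f$ for as long as it stays in the $\Psi$-ball, and call the last point $h$. The upper constraint on $\lambda$ shows at once that $h$ is close to $f^*$ in $L_2(\mu)$. With that known, the lower constraint on $\lambda$ shows that $h$ is not on the $\Psi$-sphere. Hence $h=\hat f$, and both bounds have been proved. Only one ball is used for localization, no term is rescaled, and there are no cases.

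The ingredients are known. Testing a convex criterion at a convex combination of $\hat f$ and $f^*$ is a device of van de Geer (see \cite[Chapter~6]{BvdG}, where it is combined with a decomposable penalty and a compatibility condition). The subgradient estimate with error $\rho/10$ is from \cite{LM1}. Our contribution is the order of deduction, which makes the rest of the earlier arguments unnecessary.

\vskip0.3cm

The complete proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}, and it cites nothing. The remaining sections are complements. In particular, the theorem takes the set of well-behaved samples as a hypothesis, here as in \cite{LM1}. For completeness, the supplementary material bounds the probability of that set using only textbook inequalities.

\subsection{Notation}
We write $B_\Psi(\rho,f)$ for the closed $\Psi$-ball in $E$ with radius $\rho$ and centre $f$, and $D(r,f)$ for the corresponding ball in $L_2(\mu)$. The empirical mean of $g$ is $P_Ng=N^{-1}\sum_{i=1}^Ng(X_i,Y_i)$. An infimum over the empty set is $+\infty$. Statement numbers in \cite{LM1} refer to the arXiv version.

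\section{Preliminaries: The excess loss and the good event}\label{sec:prelim}
Put $\xi=f^*(X)-Y$ and, for $f\in F$,
$$
\cL_f=(f(X)-Y)^2-\xi^2, \qquad \cL_f^\lambda=\cL_f+\lambda\big(\Psi(f)-\Psi(f^*)\big).
$$
The function $f\mapsto P_N\cL_f^\lambda$ is convex. It vanishes at $f^*$, and is therefore nonpositive at its minimizer $\hat f$.

\subsection{Decomposing $P_N\cL_f$}
Let $w=f-f^*$ and $\cM_w=\xi w-\E\xi w$. Since $F$ is convex, $t\mapsto\E(\xi+tw)^2$ attains its minimum over $[0,1]$ at $0$, and so $\E\xi w\geq0$. Thus
\begin{equation}\label{eq:decomp}
P_N\cL_f=P_Nw^2+2P_N\xi w\geq P_Nw^2+2P_N\cM_w.
\end{equation}

Fix positive numbers $\rho$, $\theta$ and $r=r(\rho)$, and set
$$
\cO(\rho)=\sup\big\{|P_N\cM_{f-f^*}| : f\in F\cap B_\Psi(\rho,f^*)\cap D(r,f^*)\big\}.
$$

\begin{Definition}\label{def:event}
An event $\cA$ is good if every sample in $\cA$ has the following two properties:
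\begin{description}
\item{(A1)} $P_N\cL_f\geq\frac{\theta}{2}\|f-f^*\|_{L_2(\mu)}^2$ for all $f\in F\cap B_\Psi(\rho,f^*)$ with $\|f-f^*\|_{L_2(\mu)}\geq r$;
\item{(A2)} $\cO(\rho)\leq\frac{\theta}{8}r^2$.
\end{description}
We denote by $\gamma_\cO(\rho)$ the supremum of $\cO(\rho)$ over the samples in $\cA$.
\end{Definition}

These are the two conclusions of Corollary~2.4 in \cite{LM1}, so the good events are exactly the events on which Theorem~3.2 of that paper is asserted. There, $\theta$ and $r(\rho)$ come from the small-ball method. Here they may be arbitrary.

By \eqref{eq:decomp}, on a good event,
\begin{equation}\label{eq:lower}
P_N\cL_f\geq-2\gamma_\cO(\rho)\qquad\mbox{for all } f\in F\cap B_\Psi(\rho,f^*)\cap D(r,f^*).
\end{equation}

\section{The main result}\label{sec:main}

\begin{Definition}[\cite{LM1}]
A linear functional $z^*$ on $E$ is norming for $v$ if $z^*\leq\Psi$ on $E$ and $z^*(v)=\Psi(v)$. Let $\Gamma_{f^*}(\rho)$ be the set of functionals that are norming for at least one $v\in B_\Psi(\rho/20,f^*)$. Put
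$$
H=\big\{h\in F\cap D(r,f^*):\Psi(h-f^*)=\rho\big\},
\qquad
\Delta(\rho)=\inf_{h\in H}\ \sup_{z^*\in\Gamma_{f^*}(\rho)}z^*(h-f^*).
$$
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $F$ be closed and convex, let $\cA$ be a good event, and suppose that $\Delta(\rho)\geq4\rho/5$. If $\lambda>0$ and
$$
3\,\frac{\gamma_\cO(\rho)}{\rho}\leq\lambda<\frac{\theta}{2}\cdot\frac{r^2(\rho)}{\rho},
$$
then on $\cA$ every minimizer $\hat f$ in \eqref{eq:estimator} satisfies
$$
\Psi(\hat f-f^*)\leq\rho\qquad\mbox{and}\qquad\|\hat f-f^*\|_{L_2(\mu)}\leq r(\rho).
$$
In particular, by (A2), this applies whenever $\frac{3\theta}{8}\cdot\frac{r^2(\rho)}{\rho}\leq\lambda<\frac{\theta}{2}\cdot\frac{r^2(\rho)}{\rho}$.
\end{Theorem}

\proof
Let $h=f^*+t(\hat f-f^*)\in F$, where $t$ is the largest number in $[0,1]$ for which $\Psi(h-f^*)\leq\rho$. By convexity $P_N\cL_h^\lambda\leq0$, and so
\begin{equation}\label{eq:one}
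P_N\cL_h\leq\lambda\big(\Psi(f^*)-\Psi(h)\big)\leq\lambda\rho<\frac{\theta}{2}r^2.
\end{equation}
By (A1), this forces $h\in D(r,f^*)$. Hence \eqref{eq:lower} applies to $h$, and the first inequality in \eqref{eq:one} gives
\begin{equation}\label{eq:two}
\Psi(h)-\Psi(f^*)\leq\frac{2\gamma_\cO(\rho)}{\lambda}\leq\frac{2\rho}{3}.
\end{equation}
Therefore, if $z^*$ is norming for some $v\in B_\Psi(\rho/20,f^*)$,
\begin{equation}\label{eq:three}
z^*(h-f^*)\leq\Psi(h)-\Psi(v)+\Psi(v-f^*)\leq\Psi(h)-\Psi(f^*)+\frac{\rho}{10}\leq\frac{23\rho}{30}.
\end{equation}
Since $23\rho/30<4\rho/5\leq\Delta(\rho)$, the point $h$ is not in $H$. As it lies in $F\cap D(r,f^*)$, we must have $\Psi(h-f^*)<\rho$. Thus $t=1$, and $\hat f=h$ satisfies both bounds.
\endproof

\begin{Remark}
Optimality of $\hat f$ was used only through $P_N\cL^\lambda_{\hat f}\leq0$. The conclusion therefore holds for every $f\in F$ at which the criterion in \eqref{eq:estimator} is no larger than at $f^*$, whether or not a minimizer exists.
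\end{Remark}

\section{What $\Delta(\rho)$ is needed for}\label{sec:delta}
The subgradients serve only to show that no point of $H$ satisfies \eqref{eq:two}. Hence Theorem~\ref{thm:main} remains true, with \eqref{eq:three} deleted from its proof, if the sparsity equation is replaced by
\begin{equation}\label{eq:primal}
\Psi(h)-\Psi(f^*)>\frac{2\rho}{3}\qquad\mbox{for all } h\in H.
\end{equation}
In the three examples of \cite{LM1}, one calculation verifies \eqref{eq:primal}, and no norming functional has to be constructed.

Let $E$ be a space of $m\times T$ matrices, acting as linear functionals through the trace inner product. Assume that $\mu$ is isotropic on $E$, so that the $L_2(\mu)$ norm is the Hilbert--Schmidt norm. Write $\sigma_1(A)\geq\cdots\geq\sigma_d(A)$ for the singular values of $A$, where $d=\min\{m,T\}$. For $\beta_1\geq\cdots\geq\beta_d>0$, set
$$
\Psi(A)=\sum_{i=1}^d\beta_i\sigma_i(A),\qquad b_s=\Big(\sum_{i\leq s}\beta_i^2\Big)^{1/2}.
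$$
Unit weights give the trace norm. On diagonal matrices $\Psi$ is the SLOPE norm, and with unit weights it is the $\ell_1$ norm.

\begin{Lemma}\label{lem:examples}
If $B_\Psi(\rho/20,f^*)$ contains a matrix $V$ of rank at most $s$, and if $\rho\geq10\,b_s\,r$, then \eqref{eq:primal} holds.
\end{Lemma}

\proof
By Mirsky's inequality \cite{Mirsky}, for all matrices $A,B$ and every $k\leq d$,
$$
\sum_{i\leq k}|\sigma_i(A)-\sigma_i(B)|\leq\sum_{i\leq k}\sigma_i(A-B).
$$
Let $h\in H$ and $W=h-f^*$. Take $A=V$ and $B=-W$, and sum these inequalities with the weights $\beta_k-\beta_{k+1}$, where $\beta_{d+1}=0$. Since $\sigma_i(V)=0$ for $i>s$,
$$
\Psi(V+W)\geq\sum_{i=1}^d\beta_i|\sigma_i(V)-\sigma_i(W)|\geq\Psi(V)+\Psi(W)-2\sum_{i\leq s}\beta_i\sigma_i(W).
$$
Now $\Psi(W)=\rho$, and by the Cauchy--Schwarz inequality the last sum is at most $b_sr\leq\rho/10$. Thus $\Psi(V+W)-\Psi(V)\geq4\rho/5$. Replacing $V$ by $f^*$ in both terms costs at most $\rho/10$, which leaves $7\rho/10>2\rho/3$.
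\endproof

For the LASSO and the trace norm, the condition reads $100s\leq(\rho/r)^2$. For the SLOPE weights $\beta_i\leq C\sqrt{\log(ed/i)}$ one has $b_s\leq C\sqrt{2s\log(ed/s)}$. The lemma may therefore be used in place of Lemmas~4.2--4.4 of \cite{LM1}. The vector case of this calculation is essentially \cite[Lemma~A.1]{BLT}, and the passage from vectors to matrices through a singular value inequality follows \cite{OMFH}.

\section{Concluding Remarks}\label{sec:concluding}
The same point $h$ also yields a complexity-dependent bound of the kind proved in \cite{LM2}. Suppose that $\rho>6\Psi(f^*)$, and that $\lambda>0$ satisfies only the lower constraint $\lambda\geq3\gamma_\cO(\rho)/\rho$. By (A1), the estimate \eqref{eq:lower} is valid in all of $F\cap B_\Psi(\rho,f^*)$, so \eqref{eq:two} still holds. Hence
$$
\Psi(h-f^*)\leq\frac{2\rho}{3}+2\Psi(f^*)<\rho,
$$
and again $h=\hat f$. The first inequality in \eqref{eq:one} gives $P_N\cL_{\hat f}\leq\lambda\Psi(f^*)$. By (A1), on $\cA$,
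$$
\|\hat f-f^*\|_{L_2(\mu)}^2\leq\max\Big\{r^2(\rho),\ \frac{2\lambda}{\theta}\Psi(f^*)\Big\}.
$$
So the sparsity-dependent and the complexity-dependent bounds differ only in how \eqref{eq:two} is used to keep $h$ off the sphere.

\section{Supplementary material: the probability of the good event}\label{sec:supp}
This section is not used in the proof of Theorem~\ref{thm:main}. In \cite{LM1} the probability of $\cA$ is quoted from \cite{Men}, and here we derive an estimate directly. The method is that of \cite{Men}, with a truncation of the square (compare \cite[Section~14.2]{Wain}) and the symmetrization argument of \cite{GZ}. We claim no novelty for it. All suprema are assumed to be measurable.

Let $(\eps_i)_{i=1}^N$ be independent random signs, independent of the sample. We use three standard facts \cite[Chapters~6 and~11]{BLM}.
\begin{itemize}
\item Symmetrization: $\E\sup_g(\E g-P_Ng)\leq2\,\E\sup_gN^{-1}\sum_i\eps_ig(X_i)$.
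\item Contraction: if $\varphi$ is $L$-Lipschitz and $\varphi(0)=0$, then
$\E\sup_w\sum_i\eps_i\varphi(w(X_i))\leq L\,\E\sup_w\sum_i\eps_iw(X_i)$.
\item Bounded differences: if $Z$ is a function of $N$ independent variables, and changing any one of them moves $Z$ by at most $c$, then $Pr(Z>\E Z+u)\leq\exp(-2u^2/(Nc^2))$ for $u>0$.
\end{itemize}

Assume the small-ball condition: for some $\kappa>0$ and $0<\eps\leq1$,
$$
Pr\big(|w(X)|\geq\kappa\|w\|_{L_2(\mu)}\big)\geq\eps\qquad\mbox{for all } w\in F-f^*.
$$
Set $K=\big(F\cap B_\Psi(\rho,f^*)\cap D(r,f^*)\big)-f^*$, and $\xi_i=f^*(X_i)-Y_i$.

\begin{Proposition}\label{prop:event}
Let $\theta=\kappa^2\eps/8$ and $0<\delta<1$. Suppose that
\begin{description}
\item{(a)} $\E\sup_{w\in K}\big|N^{-1}\sum_i\eps_iw(X_i)\big|\leq\kappa\eps r/32$;
\item{(b)} $Pr\big(\sup_{w\in K}\big|N^{-1}\sum_i\eps_i\xi_iw(X_i)\big|>\theta r^2/20\big)\leq\delta/4$;
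\item{(c)} $\sup_{w\in K}\|\xi w\|_{L_2}\leq\theta r^2\sqrt N/60$.
\end{description}
Then (A1) and (A2) hold with probability at least $1-\delta-\exp(-N\eps^2/2)$.
\end{Proposition}

\proof
Let $P_N'$ be the empirical mean of an independent copy of the sample. If (A2) fails, choose $w\in K$ with $|P_N\cM_w|>\theta r^2/8$. By (c) and Chebyshev's inequality, $|P_N'\cM_w|\leq\theta r^2/40$ with conditional probability at least $1/2$, and in that case $|(P_N-P_N')\xi w|>\theta r^2/10$. Inserting random signs in the terms of $(P_N-P_N')\xi w$ does not change the law of this process. Therefore, by (b),
$$
Pr\big(\mbox{(A2) fails}\big)\leq2\,Pr\Big(\sup_{w\in K}|(P_N-P_N')\xi w|>\frac{\theta r^2}{10}\Big)\leq2\cdot2\cdot\frac{\delta}{4}=\delta.
$$

Next, let $\varphi(x)=\min\{x^2,\kappa^2r^2\}$, which is $2\kappa r$-Lipschitz, and put
$$
Z=\sup_{w\in K}\big(\E\varphi(w)-P_N\varphi(w)\big).
$$
Symmetrization, contraction and (a) give $\E Z\leq4\kappa r\cdot\kappa\eps r/32=\theta r^2$. The bounded differences inequality, with $c=\kappa^2r^2/N$ and $u=4\theta r^2$, shows that $Z\leq5\theta r^2$ with probability at least $1-\exp(-N\eps^2/2)$. If $w\in K$ and $\|w\|_{L_2(\mu)}=r$, then $\E\varphi(w)\geq\kappa^2\eps r^2=8\theta r^2$. On that event, every such $w$ therefore satisfies $P_Nw^2\geq3\theta r^2$.

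Finally, suppose that both events occur. By convexity, any $f$ as in (A1) can be written as $f^*+\alpha w$ with $\alpha\geq1$, $w\in K$ and $\|w\|_{L_2(\mu)}=r$. By \eqref{eq:decomp},
$$
P_N\cL_f\geq3\theta\alpha^2r^2-\frac{\theta}{4}\alpha r^2\geq\frac{\theta}{2}\|f-f^*\|_{L_2(\mu)}^2,
$$
which is (A1).
\endproof

Conditions (a) and (b) are the inequalities that define $r_Q(\rho)$ and $r_M(\rho)$ in \cite{LM1}, with the same constants. (Our $\theta$ here is twice the one used there.) By convexity they hold for every $r>\max\{r_Q(\rho),r_M(\rho)\}$.

Condition (c) is the usual variance requirement for symmetrization in probability; compare \cite{GZ,Men2}. It is mild in the examples of \cite{LM1}. If $F-f^*$ is $L$-subgaussian and $\xi\in L_q$ for some $q>2$, then by H\"older's inequality (c) holds once $r\geq c(L,q)\|\xi\|_{L_q}/(\theta\sqrt N)$.

\begin{Remark}
Condition (c) does not appear in the probability estimate quoted in \cite{LM1}, but it cannot simply be dropped. Let $F$ be the constant functions with values in $[0,2]$, with $\Psi=|\cdot|$, $\kappa=\eps=\rho=1$ and $r=1/2$. Let $Y=1/\eta$ with probability $\eta=\delta/(8N)$, and $Y=0$ otherwise, so that $f^*=1$. With probability at least $1-\delta/8$ all the $Y_i$ vanish and all the $\xi_i$ equal $1$. Thus (a) and (b) hold for large $N$. On those same samples, however, $P_N\cL_0=-1$, and (A1) fails for every $\theta>0$. This does not affect Theorem~3.2 of \cite{LM1}, which is a statement about the samples in $\cA$.
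\end{Remark}

\end{document}
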